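\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{A Linear-Algebra Proof of the Wegner Estimate for Magnetic
Schr\"odinger Operators with Unbounded Random Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Schr\"odinger operators with a magnetic field and a random
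potential which need not be bounded on either side. For potentials with a
one-parameter decomposition, Hupfer, Leschke, M\"uller and Warzel obtained a
Wegner estimate and, for constant fields, a locally bounded density of states.
We give a short, self-contained proof of both results with the same constants.
The Wegner estimate is proved for the Rayleigh--Ritz matrices of the operator,
where averaging over a coupling constant reduces to Sylvester's law of inertia.
The bound on the density of states then follows from Fatou's lemma, without
ergodicity and without an existence theorem for the thermodynamic limit.
\end{abstract}

\tableofcontents

\section{Introduction}

The integrated density of states counts the energy levels of a disordered
quantum system per unit volume \cite{CL,Ves}. Its derivative exists and is
locally bounded if the mean number of levels of a finite sample in an energy
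interval is at most proportional to the volume of the sample and to the length
of the interval. Such bounds originate with Wegner \cite{Weg}. For unbounded
random potentials with a one-parameter decomposition, Gaussian ones in
particular, a bound of this kind was proved in \cite{FHLM} without a magnetic
field. Hupfer, Leschke, M\"uller and Warzel \cite{HLMW} extended it to all
locally square-integrable vector potentials. For constant fields they deduced
the absolute continuity of the integrated density of states.

Our aim is a simpler proof of these two results of \cite{HLMW}, which appear
below as Theorem~\ref{thm} and Corollary~\ref{cor}. The earlier proof rests on
two substantial theorems. One is the spectral-averaging estimate of Combes and
Hislop \cite{CH94}. The other is the convergence of the finite-volume
eigenvalue distributions to the density-of-states measure \cite{HLMW2}. We use
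neither.

Spectral averaging has been proved by taking the coupling constant complex and
recovering spectral projections from resolvents \cite{KS,CH94,Ves}, by
logarithms of operator-valued Herglotz functions \cite{GMN,KV}, and by following
analytic branches of eigenvalues and eigenfunctions \cite{CH20}. We avoid these
tools by working with matrices from the outset. If $M$ is positive definite,
the number of negative eigenvalues of $Y+\xi M$ drops at the eigenvalues $\xi$
of $-M^{-1/2}YM^{-1/2}$. Integration over $\xi$ sees only the \emph{sum} of
these points. This sum is a trace, hence linear in $Y$, and that is all we
need. The min-max principle then takes us from matrices to operators, and shows
on the way that their spectra are discrete. For the passage to infinite volume
we observe that an upper bound requires only lower semicontinuity.

Several ideas are borrowed. The subdivision into Neumann cubes, combined with
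the convexity of the exponential, is due to \cite{CH94,FHLM}. The identity in
Lemma~\ref{lem} is a finite-dimensional case of known averaging formulae
\cite{GMN,CH20}. Exchanging the roles of energy and coupling constant is the
Birman--Schwinger principle; its use in \cite{CH20} is the closest earlier
argument known to us. Simon \cite{Sim} derived the Birman--Solomyak averaging
formula by differentiating a trace along the family being averaged, whereas we
differentiate in an independent direction. What we believe to be new is the
counting proof of Lemma~\ref{lem} and the resulting finite-dimensional proof of
the Wegner estimate. Two routine facts, on quadratic forms and on
measurability, are verified in Appendix~\ref{app}.

\section{Magnetic Operators with Random Potentials}

\subsection{Notation}

Throughout, $d\ge2$, and a \emph{cube} is a bounded open cube in $\R^d$ with
edges parallel to the axes. The unit cube centered at $y$ is $\Lambda(y)$. We
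write $|\cdot|$ for Lebesgue measure, $\chi$ for indicator functions,
$\Theta:=\chi_{]0,\infty[}$, and $\dagger$ for adjoints. The set of continuous,
compactly supported functions $\R\to[0,\infty[$ is denoted by $\mathcal C^+$.

\subsection{Assumptions on the potentials}

A \emph{random potential} is a jointly measurable map
$V:\Omega\times\R^d\to\R$, where $\Omega$ is a complete probability space with
expectation $\EE$. The \emph{vector potential} $A:\R^d\to\R^d$ is measurable
and non-random. In finite volume we assume:
\begin{itemize}
\item[(B)] $|A|^2\in L^1_{\rm loc}(\R^d)$.
\item[(F)] Almost surely $V\in L^p_{\rm loc}(\R^d)$, with some finite $p>1$ if
$d=2$ and $p\ge d/2$ if $d\ge3$.
\end{itemize}
In infinite volume we also assume:
\begin{itemize}
\item[(C)] $A$ is continuously differentiable and all
$\partial_jA_k-\partial_kA_j$ are constant.
\item[(H)] For each $y\in\Z^d$ there is a probability-preserving map
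$\mathcal T_y$ of $\Omega$ with
$V^{(\mathcal T_y\omega)}=V^{(\omega)}(\cdot-y)$.
\item[(SA)] Almost surely $V\in L^2_{\rm loc}(\R^d)$, and
$\frac12(\ii\nabla+A)^2+V$ is essentially self-adjoint on $C_0^\infty(\R^d)$.
Its closure is denoted by $H(A,V)$.
\end{itemize}

\begin{remark}\label{rem:hyp}
In infinite volume, \cite{HLMW} assumes (C), ergodicity, and two moment
conditions called (S) and (I). Ergodicity includes (H). Condition (S) implies
(F), and it is imposed there to guarantee (SA) and thereby to define $H(A,V)$;
see \cite[Prop.~2.3]{FLM}. So our assumptions are implied by those of
\cite{HLMW}.
\end{remark}

\subsection{The finite-volume operators}

For a cube $Q$ let
$\cQ_{Q,\rm N}:=\{\psi\in L^2(Q):(\ii\nabla+A)\psi\in L^2(Q)^d\}$. This is a
separable Hilbert space with squared norm
$\|\psi\|^2+\|(\ii\nabla+A)\psi\|^2$. Let $\cQ_{Q,\rm D}$ be the closure of
$C_0^\infty(Q)$ in it. Under (B) and (F) the form
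\begin{equation}\label{form}
 h_Q^V[\psi]:=\int_Q\dd x\,
 \Big(\tfrac12|(\ii\nabla+A)\psi|^2+V|\psi|^2\Big)
\end{equation}
is almost surely continuous, closed and bounded below on the non-random space
$\cQ_{Q,\rm X}$, for ${\rm X}={\rm D}$ and ${\rm X}={\rm N}$
(Appendix~\ref{app:form}). It defines the Dirichlet or Neumann operator
$H_{Q,\rm X}(A,V)$. The measurability of these operators and of $H(A,V)$ is
standard \cite[Ch.~V]{CL}.

We recall the min-max principle \cite[Sect.~4.5]{Dav}. Put
\[
 E_n:=\inf_{\substack{\mathcal M\subset\cQ_{Q,\rm X}\\ \dim\mathcal M=n}}\;
 \max_{\substack{\psi\in\mathcal M\\ \|\psi\|=1}}h_Q^V[\psi].
\]
The spectrum is discrete if and only if $E_n\to\infty$, and then the $E_n$ are
the eigenvalues, counted with multiplicity. On a finite-dimensional subspace
$\cL\subset\cQ_{Q,\rm X}$, equipped with the $L^2$ scalar product, the form is
represented by a Hermitian matrix, its \emph{Ritz matrix}. The $n$-th
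eigenvalue of this matrix is given by the same formula with
$\mathcal M\subset\cL$. It is therefore at least $E_n$. By continuity of the
form, it tends to $E_n$ as $\cL$ increases through a sequence whose union is
dense in $\cQ_{Q,\rm X}$.

\subsection{The density-of-states measures}

For Borel sets $I\subset\R$ we define, as in \cite{HLMW},
\[
 \nu_{\Lambda,\rm X}(I):=\Tr\chi_I\big(H_{\Lambda,\rm X}(A,V)\big),\qquad
 \nu(I):=\EE\Tr\big[\chi_{\Lambda(0)}\,\chi_I\big(H(A,V)\big)\,
 \chi_{\Lambda(0)}\big].
\]
The \emph{integrated density of states} is $N(E):=\nu(]-\infty,E[)$. Its
finiteness will be part of our conclusion.

\section{Bounds on the Density of States}\label{main}

\subsection{The Wegner estimate}

The following notion is taken from \cite{FHLM,HLMW}.

\begin{definition}
A \emph{$(U,\lambda,u,\varrho)$-decomposition} of $V$ is an almost-sure
representation $V=U+\lambda u$ with a random potential $U$, a real random
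variable $\lambda$ and a non-random real $u\in L^\infty_{\rm loc}(\R^d)$, such
that the conditional distribution of $\lambda$, given $\{U(x)\}_{x\in\R^d}$,
has a jointly measurable Lebesgue density $\varrho^{(\omega)}(\xi)$.
\end{definition}

\begin{theorem}\label{thm}
Assume {\rm(B)} and {\rm(F)}. Let the cube $\Lambda$ be the interior of the
closure of a union of disjoint cubes $\Lambda_1,\dots,\Lambda_J$. Suppose there
are constants $v_1,v_2,\beta,R,Z>0$ and, for each $j$, a
$(U_j,\lambda_j,u_j,\varrho_j)$-decomposition of $V$ such that
\begin{itemize}
\item[\rm(i)] $u_j\ge v_1\chi_{\Lambda_j}$ and $u_j\chi_{\Lambda_j}\le v_2$
almost everywhere on $\R^d$;
\item[\rm(ii)] almost surely,
$\varrho_j(\xi)\max\{\ee^{-\beta v_1\xi},\ee^{-\beta v_2\xi}\}\le R$ for almost
all $\xi\in\R$;
\item[\rm(iii)]
$\EE\Tr\ee^{-\beta H_{\Lambda_j,\rm N}(A,U_j)}\le|\Lambda_j|\,Z$.
\end{itemize}
Put $W(E):=(RZ/v_1)\,\ee^{\beta E}$. Then, for ${\rm X}={\rm D}$ and
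${\rm X}={\rm N}$ and every Borel set $I\subset\R$,
\begin{equation}\label{wegner}
 \EE\big[\nu_{\Lambda,\rm X}(I)\big]\le|\Lambda|\int_I\dd E\;W(E).
\end{equation}
\end{theorem}

\begin{remark}
The right-hand side is at most $|\Lambda|\,|I|\,(RZ/v_1)\,\ee^{\beta\sup I}$,
which is the bound stated in \cite[Sect.~3.1]{HLMW}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix a non-random finite-dimensional subspace
$\cL\subset\cQ_{\Lambda,\rm X}$. Let $r_j$ be restriction to $\Lambda_j$, viewed
as a map from $\cL$ onto $\cL_j:=r_j\cL\subset\cQ_{\Lambda_j,\rm N}$. Let $H$,
$L_j$ and $M_j$ be the Hermitian matrices on $\cL$ representing $h_\Lambda^V$,
$h_\Lambda^{U_j}$ and $\int_\Lambda u_j|\psi|^2$. Let $G_j$ represent
$h_{\Lambda_j}^{U_j}$ on $\cL_j$. Put $m(\xi):=\min\{v_1\xi,v_2\xi\}$. By (i),
and because $\int_\Lambda=\sum_j\int_{\Lambda_j}$,
\begin{gather}
 H=L_j+\lambda_jM_j,\qquad M_j\ge v_1\,r_j^\dagger r_j,\label{one}\\
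 \sum_jr_j^\dagger r_j=1,\qquad
 \sum_jr_j^\dagger\big(G_j+m(\lambda_j)\big)r_j\le H.\label{two}
\end{gather}
Let $f\in\mathcal C^+$. Put $g(E):=\ee^{\beta E}f(E)$ and
$K_j:=r_j^\dagger\,\ee^{-\beta G_j}\,r_j\ge0$.

\smallskip
\emph{Step 1: convexity.} From $\ee^x\ge1+x$ and (\ref{two}) we get, for every
real $E$,
\[
 \sum_j\ee^{\beta E-\beta m(\lambda_j)}K_j
 \ge\sum_jr_j^\dagger\big(1+\beta(E-m(\lambda_j)-G_j)\big)r_j
 \ge1+\beta(E-H).
\]
In a normalized eigenvector of $H$ with eigenvalue $E$, the right-hand side has
expectation value $1$. Multiplying by $f(E)$ and summing over an eigenbasis, we
obtain
\begin{equation}\label{convex}
 \Tr f(H)\le\sum_j\ee^{-\beta m(\lambda_j)}
 \Tr\big[K_j\,g(L_j+\lambda_jM_j)\big].
\end{equation}

\emph{Step 2: averaging.} The matrix $M_j$ is non-random, while $K_j$ and $L_j$
are determined by $U_j$ (Appendix~\ref{app:meas}). We condition on $U_j$. By
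(ii), the expectation of the $j$-th term in (\ref{convex}) is at most
\[
 R\;\EE\int_\R\dd\xi\;\Tr\big[K_j\,g(L_j+\xi M_j)\big].
\]
For $\eta>0$, the matrix $T:=r_j(M_j+\eta)^{-1/2}$ satisfies
$T^\dagger T\le1/v_1$ by (\ref{one}), hence also $TT^\dagger\le1/v_1$. So
Lemma~\ref{lem} below gives
\[
 \int_\R\dd\xi\;\Tr\big[K_j\,g\big(L_j+\xi(M_j+\eta)\big)\big]
 =\Tr\big[\ee^{-\beta G_j}TT^\dagger\big]\int_\R g
 \le\frac{\Tr\ee^{-\beta G_j}}{v_1}\int_\R g.
\]
By Fatou's lemma the same upper bound holds for $\eta=0$. The min-max principle
and (iii) yield $\EE\Tr\ee^{-\beta G_j}\le|\Lambda_j|Z$. Summing over $j$, we
arrive at
\begin{equation}\label{ritz}
 \EE\Tr f(H)\le|\Lambda|\int_\R\dd E\;f(E)\,W(E).
\end{equation}

\emph{Step 3: exhaustion.} Let $\cL$ increase through a sequence whose union is
dense in $\cQ_{\Lambda,\rm X}$. The eigenvalues of $H$ tend to the min-max
values $E_n$ of $H_{\Lambda,\rm X}(A,V)$. By Fatou's lemma,
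$\EE\sum_nf(E_n)$ obeys the bound (\ref{ritz}) for every $f\in\mathcal C^+$. In
particular $E_n\to\infty$ almost surely, so that
$\sum_nf(E_n)=\int f\,\dd\nu_{\Lambda,\rm X}$. Now (\ref{wegner}) follows for
open $I$ by monotone convergence, and for Borel $I$ by the outer regularity of
the measure $W(E)\,\dd E$.
\end{proof}

It remains to prove the matrix identity used in Step 2.

\begin{lemma}\label{lem}
Let $K$, $L$ and $M$ be Hermitian matrices with $K\ge0$ and $M$ positive
definite. Then, for $g\in\mathcal C^+$,
\[
 \int_\R\dd\xi\;\Tr\big[K\,g(L+\xi M)\big]=\Tr\big[KM^{-1}\big]\int_\R g.
\]
\end{lemma}

\begin{proof}
Let $n(Y)$ be the number of negative eigenvalues of a Hermitian matrix $Y$. By
Sylvester's law of inertia,
\[
 n(Y+\xi M)=n\big(M^{-1/2}YM^{-1/2}+\xi\big)=\sum_k\Theta(-b_k-\xi),
\]
where the $b_k$ are the eigenvalues of $M^{-1/2}YM^{-1/2}$. Replacing $Y$ by
$Y-tK$ with $t>0$ lowers $\sum_kb_k=\Tr[YM^{-1}]$ by $t\Tr[KM^{-1}]$. Hence
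\[
 \int_\R\dd\xi\;\big[n(Y-tK+\xi M)-n(Y+\xi M)\big]=t\Tr\big[KM^{-1}\big],
\]
with a non-negative integrand. Take $Y=L-E$, multiply by $g(E)/t$ and integrate
over $E$. With $\Gamma(x):=\int_x^\infty g$ one has
$\int\dd E\,g(E)\,n(S-E)=\Tr\Gamma(S)$ for every Hermitian $S$, so
\[
 \int_\R\dd\xi\;\frac{\Tr\Gamma(L+\xi M-tK)-\Tr\Gamma(L+\xi M)}{t}
 =\Tr\big[KM^{-1}\big]\int_\R g.
\]
The integrand equals $t^{-1}\int_0^t\dd s\,\Tr[K\,g(L+\xi M-sK)]$, because
$g=-\Gamma'$. (This rule for differentiating a trace holds for polynomials by
cyclicity, and for $C^1$ functions by Weierstrass approximation.) Uniformly in
$t\le1$, the integrand is bounded and vanishes for large $|\xi|$. Letting
$t\downarrow0$ proves the claim.
\end{proof}

\subsection{Absolute continuity in infinite volume}

By Remark~\ref{rem:hyp}, the next statement contains the result of
\cite[Sect.~3.2]{HLMW}.

\begin{corollary}\label{cor}
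Assume {\rm(C)}, {\rm(F)}, {\rm(H)} and {\rm(SA)}. Suppose that arbitrarily
large cubes $\Lambda$ satisfy the hypotheses of Theorem~\ref{thm} with the same
$\beta$, $v_1$, $R$ and $Z$. Then $\nu(I)\le\int_I\dd E\,W(E)$ for all Borel
sets $I$. In particular, $N$ is finite and locally Lipschitz continuous, and
\[
 \frac{\dd N(E)}{\dd E}\le\frac{RZ}{v_1}\,\ee^{\beta E}
 \qquad\text{for almost all }E\in\R.
\]
\end{corollary}

\begin{proof}
Fix $f\in\mathcal C^+$. For a cube $Q\supset\Lambda(0)$ put
\[
 \tau(Q):=\EE\Tr\big[\chi_{\Lambda(0)}\,f\big(H_{Q,\rm N}(A,V)\big)\,
 \chi_{\Lambda(0)}\big].
\]
Let $\Lambda$ be one of the given cubes, with large edge length $\ell$. Let $P$
be the set of $y\in\Lambda\cap\Z^d$ at distance more than $\sqrt\ell$ from
$\partial\Lambda$. By (C), the field $A-A(\cdot-y)$ is curl-free, so it is a
gradient $\nabla\Phi_y$. The magnetic translation
$\psi\mapsto\ee^{\ii\Phi_y}\psi(\cdot-y)$ intertwines $\ii\nabla+A$ on
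$\Lambda-y$ and on $\Lambda$. It thus carries $H_{\Lambda-y,\rm N}(A,V)$ into
$H_{\Lambda,\rm N}(A,V(\cdot-y))$, and $\chi_{\Lambda(0)}$ into
$\chi_{\Lambda(y)}$. By (H) and Theorem~\ref{thm},
\[
 \sum_{y\in P}\tau(\Lambda-y)
 =\sum_{y\in P}\EE\Tr\big[\chi_{\Lambda(y)}\,
 f\big(H_{\Lambda,\rm N}(A,V)\big)\,\chi_{\Lambda(y)}\big]
 \le|\Lambda|\int_\R fW.
\]
Choose $y\in P$ giving the smallest term. Since $\#P/|\Lambda|\to1$ as
$\ell\to\infty$, we obtain non-random cubes $Q_k$ with
$\limsup_k\tau(Q_k)\le\int fW$ such that every ball lies in $Q_k$ for all
large $k$.

Let $H_k:=H_{Q_k,\rm N}(A,V)\oplus0$ on $L^2(\R^d)$. Each
$\psi\in C_0^\infty(\R^d)$ belongs to the domain of $H_k$ for large $k$, and
$H_k\psi=H(A,V)\psi$. For non-real $z$, the resolvents of $H_k$ and $H(A,V)$
therefore agree on $(H(A,V)-z)\psi$ for large $k$. These vectors are dense by
(SA). So $H_k\to H(A,V)$ in the strong resolvent sense, almost surely, and
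hence $f(H_k)\to f(H(A,V))$ strongly \cite[Thm.~VIII.20]{RS}. Expanding the
trace in an orthonormal basis of $L^2(\Lambda(0))$ and applying Fatou's lemma
gives
\[
 \int_\R f\,\dd\nu\le\liminf_k\tau(Q_k)\le\int_\R fW.
\]
One passes from $f$ to Borel sets as in Step 3 above.
\end{proof}

\section{Two Examples}

The hypotheses of Theorem~\ref{thm} are those of \cite{HLMW}, so all
applications given there carry over. We recall two of them for illustration;
nothing in Section~\ref{main} depends on this section. To check (iii) on a cube
$Q$ of edge length $\ell$, one may use the known bound \cite[Sect.~4]{HLMW}
\[
 \EE\Tr\ee^{-\beta H_{Q,\rm N}(A,U)}
 \le|Q|\,\big(\ell^{-1}+(2\pi\beta)^{-1/2}\big)^d\,
 \esssup_{x\in Q}\EE\,\ee^{-\beta U(x)},
\]
valid if $A$ and $U$ satisfy (B) and (F). It combines the Golden--Thompson
inequality with the diamagnetic inequality for Neumann semigroups
\cite{HLMW,HS}, which we do not reprove.

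\subsection{Alloy-type potentials}

Let $V=\sum_{y\in\Z^d}\lambda_y\,u_0(\cdot-y)$ satisfy (F). Suppose the
$\lambda_y\ge0$ are independent with a common bounded density $\varrho$, and
that $u_0\in L^\infty_{\rm loc}(\R^d)$ obeys $u_0\ge v_1\chi_{\Lambda(0)}$. On
$\Lambda(y)$, split off the $y$-th summand. The remainder is non-negative and
independent of $\lambda_y$. For every $\beta>0$ this gives
\[
 W(E)=\big(1+(2\pi\beta)^{-1/2}\big)^d\,
 \frac{\|\varrho\|_\infty}{v_1}\,\ee^{\beta E}.
\]

\subsection{Gaussian potentials}

Let $V$ be a centered homogeneous Gaussian field with continuous covariance
function $C\ge0$ and variance $\sigma^2:=C(0)>0$. Choose $\ell$ and $b>0$ such
that $C\ge b\sigma^2$ on the cube of edge length $\ell$ centered at the origin.
If $\Lambda_j$ is the translate of this cube by $y_j$, take
$\lambda_j:=V(y_j)/\sigma$ and $u_j:=C(\cdot-y_j)/\sigma$. Then $\lambda_j$ is
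standard normal and independent of $U_j$, whose variance on $\Lambda_j$ is at
most $\sigma^2(1-b^2)$. With $v_1=b\sigma$, $v_2=\sigma$ and
$R=(2\pi)^{-1/2}\ee^{\beta^2\sigma^2/2}$ we get, for every $\beta>0$,
\[
 W(E)=\big(\ell^{-1}+(2\pi\beta)^{-1/2}\big)^d\;
 \frac{\exp\{\beta E+\beta^2\sigma^2(2-b^2)/2\}}{\sqrt{2\pi}\,b\,\sigma}.
\]

\appendix
\section{On the Forms and Their Matrix Elements}\label{app}

\subsection{The potential as a form perturbation}\label{app:form}

For $\psi\in\cQ_{Q,\rm N}$ one has the pointwise inequality
$\big|\nabla|\psi|\big|\le|(\ii\nabla+A)\psi|$ almost everywhere
\cite[Thm.~7.21]{LL}. For $p$ as in (F), the Sobolev space $W^{1,2}(Q)$ embeds
continuously in $L^{2p/(p-1)}(Q)$. H\"older's inequality therefore gives, for
every $c>0$,
\[
 \int_Q|V||\psi|^2\le c\|\psi\|^2+{\rm const}\,
 \big\|V\chi_{\{|V|>c\}}\big\|_{L^p(Q)}
 \big(\|\psi\|^2+\|(\ii\nabla+A)\psi\|^2\big).
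\]
The $L^p$ norm tends to zero as $c\to\infty$. So the form norm of (\ref{form})
is equivalent to the norm of $\cQ_{Q,\rm N}$, and the form is continuous,
closed and bounded below. The same applies to $U_j=V-\lambda_ju_j$, which
inherits (F).

\subsection{Measurability with respect to $U_j$}\label{app:meas}

Let $\mathcal F$ be the sigma-algebra generated by $\{U_j(x)\}_{x\in\R^d}$. In
fixed orthonormal bases, each entry of $L_j$ and $G_j$ is a constant plus an
almost surely absolutely convergent integral $S=\int\dd x\,U_j(x)w(x)$ with
non-random $w\in L^1$. If $U_j$ is bounded, Fubini's theorem shows that $S$ is
orthogonal to every element of $L^2(\Omega)$ orthogonal to
$L^2(\Omega,\mathcal F)$. Thus $S$ agrees almost surely with an
$\mathcal F$-measurable variable. The general case follows by truncating $U_j$
and using dominated convergence. Finally, $K_j$ is a continuous function
of~$G_j$.

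\end{document}
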